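\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bbZ{{\mathbb Z}}

\title{A short proof of the phase transition\\ in discrete-time TASEP with holdback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $\rho n$ particles that move clockwise, in discrete time, on a circle of $n$ sites. A particle with an empty site ahead of it advances with probability $1$ if the site behind it is empty, and with probability $p$ otherwise. Occasionally, a random particle is relocated to a random empty site. Shneer and Stolyar proved that, when relocations are applied only to states without clusters, the steady state has a phase transition at density $h=p/(1+p)$. For $\rho<h$ the flux tends to $\rho$ as $n\to\infty$. For $\rho>h$ a macroscopic cluster coexists with a sparse region of density $h$, and the flux tends to $p(1-\rho)$.

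We give a short and elementary proof of this theorem, which needs neither fluid limits nor the Ballot Theorem. The proof also gives more. Below $h$, the expected number of particles in clusters is bounded uniformly in $n$. Above $h$, the steady state, as seen from the cluster, is described by an i.i.d.\ Bernoulli sequence up to an exponentially small error.
\end{abstract}

\section{Introduction}

\subsection{The model and earlier work}

TASEP with holdback (TASEP-H) is an exclusion process with parallel updates. It was introduced by Shneer and Stolyar \cite{SS} as a model of packets in a wireless network, or of cars on a road. Particles travel clockwise (``right'') around a circle, and each site holds either one particle or a hole. An isolated particle advances by one site in every time slot. In a cluster of adjacent particles only the front one can advance, and it does so with probability $p$. If we count the particles between consecutive holes, we obtain a zero-range process of the type studied by Evans \cite{Evans}.

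Related ``slow-to-start'' models are well known in traffic theory. Nagel and Paczuski \cite{NP} perturb a freely flowing state and describe the resulting jam by a random walk. Barlovi\'c, Schadschneider and Schreckenberg \cite{BSS} observe that, when free motion is deterministic, the i.i.d.\ outflow of one jam becomes the inflow of the next, and that on a ring a jam is fed by its own outflow. C\'aceres, Ferrari and Pechersky \cite{CFP} analyze a continuous model on the line at low density, by relating the delays of the cars to the workload of a queue. Ferrari and Rolla \cite{FR} treat the remaining densities in that model.

\subsection{Typical flux. Condensation}

When the density $\rho$ is below $1/2$, TASEP-H is eventually absorbed in the set of states without clusters, where its flux is $\rho$. Absorption may, however, take very long. For this reason \cite{SS} adds rare random relocations of particles, and calls the limiting steady-state flux of the perturbed system the {\em typical flux}. The relocations are applied either only to states without clusters ({\em A-perturbations}), or regardless of the state ({\em I-perturbations}). Let
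$$
h=\frac{p}{1+p}, \qquad \tau^*=\frac{\rho-h}{1-h}=\rho-p(1-\rho).
$$
The main result of \cite{SS} (Theorems 9 and 12 there) concerns A-perturbations, as the number of sites $n$ tends to infinity. If $\rho<h$, clusters cover a vanishing fraction of the circle and the typical flux is $\rho$. If $\rho>h$, the rescaled state approaches the {\em main equilibrium state} (MES), in which one cluster covers a fraction $\tau^*$ of the circle and the density elsewhere is $h$; the typical flux is then $p(1-\rho)$.

The proof in \cite{SS} constructs fluid limits of the process and works out their dynamics. At high density it combines them with a version of the Ballot Theorem and an induction over stopping times. We are not aware of another proof.

\subsection{Main results and contributions}

We prove both halves of this result by direct estimates for the stationary process at a fixed $n$. The only outside tools are the inequalities of Jensen and Hoeffding.

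\begin{itemize}

\item For {\bf low density}, $\rho<h$, the expected number of particles in clusters is $O(1)$, and the flux is $\rho+O(1/n)$; see Theorem~\ref{th-low}. The proof is a one-step drift computation for an exponential function of the particles' delays, in the spirit of Kingman's bound for queues \cite{King}. It covers A- and I-perturbations together, so it also gives Theorem 17 of \cite{SS}.

\item For {\bf high density}, $h<\rho<1$, and A-perturbations, the rescaled state is with high probability within $O(\sqrt{(\log n)/n})$ of the MES, and the flux is exponentially close to $p(1-\rho)$; see Theorem~\ref{th-high}. The proof starts from an exact form of the observation in \cite{BSS}: the configuration outside the cluster is a record of the recent departures from it.

\end{itemize}

At high density we keep the general plan of \cite{SS}, which is to show that a cluster is first created and then persists. The saving comes from the fact, predicted but not used in \cite{SS}, that an old cluster dissolves at an exponentially small rate. Given this, a polynomially small probability of creating such a cluster is enough. We therefore only have to exhibit {\em one} suitable relocation, while \cite{SS} needs the Ballot Theorem to show that a positive fraction of relocations are suitable.

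\subsection{Paper organization}

Section~\ref{sec-model} defines the model. Sections~\ref{sec-low} and \ref{sec-high}, which are independent of each other, treat low and high density. Section~\ref{sec-disc} comments on other perturbation rates.

\subsection{Basic notation}

We write $x^+=\max(x,0)$; an empty sum is $0$. We use Hoeffding's inequality \cite{Hoef} in the following form: if $S$ is a sum of $j\ge 1$ independent Bernoulli$(p)$ variables, then
\begin{equation}\label{eq-hoef}
\P\{|S-pj|\ge s\}\le 2e^{-2s^2/j}, \qquad s\ge 0.
\end{equation}

\section{Model}
\label{sec-model}

\subsection{TASEP-H with perturbations}

Fix $p\in(0,1]$, $\rho\in(0,1)$ and $\lambda>0$. The circle has $n\ge\lambda$ sites, occupied by $N=\rho n$ particles and $M=n-N$ holes. As in \cite{SS}, we take $\rho n$ to be an integer. A {\em cluster} is a maximal run of two or more adjacent particles, and its {\em head} is its rightmost particle. The other particles of a cluster are {\em blocked}. A particle outside all clusters is {\em free}, and a state without clusters is {\em ideal}. We denote by $X$ the total number of particles in clusters.

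Time slot $t$ leads from the state at time $t-1$ to the state at time $t$, and has two phases.

\begin{itemize}

\item {\em Movement.} Simultaneously, every free particle moves one site to the right, and every head does so with probability $p$, independently of everything else. Blocked particles stay.

\item {\em Perturbation.} With probability $\epsilon=\lambda/n$, a uniformly chosen particle is removed and put into a uniformly chosen one of the $M+1$ sites that are then empty. With I-perturbations this phase is present in every slot. With A-perturbations it is present only if the movement has ended in an ideal state.

\end{itemize}

\subsection{Flux}

Throughout, the process is in a stationary regime; the estimates hold for any choice of the stationary distribution. The {\em flux} $\phi(\rho,n)$ is the expected total distance covered by the particles in one slot, divided by $n$. Here a relocated particle is regarded as travelling to the right, by fewer than $n$ sites. The {\em typical flux} is $\phi(\rho)=\lim_{n\to\infty}\phi(\rho,n)$.

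\section{Low density: A- and I-perturbations}
\label{sec-low}

In this section $\rho<h$. In terms of $a=1/\rho-1$, this condition says that $pa>1$.

\subsection{Lags. A Lyapunov function}

We may assume that particles never overtake each other. Indeed, if a relocated particle would pass other particles, let it stop at the site of the first of them, let that one go on to the site of the second, and so on, until the last one fills the target hole. This changes neither the resulting state nor the total distance.

Unroll the circle onto $\bbZ$, and let $y_k(t)$, $k\in\bbZ$, be the positions of the particles in increasing order, with $y_0(0),\dots,y_{N-1}(0)\in[0,n)$. Define the {\em lag} of particle $k$ by
$$
\ell_k(t)=t+k/\rho-y_k(t).
$$
Since $y_{k+N}=y_k+n$, we have $\ell_{k+N}=\ell_k$, so each of the $N$ particles on the circle has a well-defined lag. The following properties are immediate.

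\begin{itemize}
\item[(i)] In the movement phase, a particle that moves keeps its lag, and a particle that stays gains $1$.
\item[(ii)] If a particle has lag $\ell$, then a particle on the adjacent site to its left has lag $\ell-a$.
\item[(iii)] A perturbation does not increase any lag.
\end{itemize}

The expression
$$
\kappa=(1-p)e^{\theta}+pe^{\theta(1-a)}
$$
has value $1$ and derivative $1-pa<0$ at $\theta=0$. Fix $\theta>0$ for which $\kappa<1$, and put $w=1/(1-\kappa)\ge 1$. Summing over particles on the circle, define
$$
U=\sum_{\text{all }k}e^{\theta\ell_k},
\qquad
V=\sum_{k\text{ free}}e^{\theta\ell_k}+w\sum_{k\text{ head}}e^{\theta\ell_k}.
$$
By (ii), the terms of $U$ decrease geometrically along each cluster, starting from its head. Hence
\begin{equation}\label{eq-UV}
(1-e^{-\theta a})\,U\le V\le wU.
\end{equation}

\begin{lemma}
\label{lem-drift}
Let $K=w/(1-e^{-\theta a})$. Then $\E V(t)\le e^{K\epsilon t}\,\E V(0)$ for all $t\ge 0$.
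\end{lemma}

{\em Proof.} Consider a movement phase, and condition on the past. A particle that moves keeps its lag and leaves a hole behind it, so it is not a head afterwards. In particular, the contribution of a free particle to $V$ does not increase.

Now take a cluster whose head has lag $\ell$. Its particles contribute $we^{\theta\ell}$ to $V$. If the head stays, its lag becomes $\ell+1$, and the other particles remain blocked. If the head moves, it contributes at most $e^{\theta\ell}$; the second particle gets lag $\ell-a+1$, and the others remain blocked. The expected new contribution of these particles is thus at most
$$
(1-p)\,we^{\theta(\ell+1)}+p\left[e^{\theta\ell}+we^{\theta(\ell-a+1)}\right]
=(w\kappa+p)\,e^{\theta\ell}\le we^{\theta\ell}.
$$
So the movement phase does not increase $\E V$.

By (iii), a perturbation does not increase $U$, and then, by \eqref{eq-UV}, it multiplies $V$ by at most $K$. Whatever the past, it occurs with probability at most $\epsilon$. Therefore $\E V(t)\le(1+K\epsilon)\,\E V(t-1)$. $\Box$

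\subsection{Low-density result}

\begin{theorem}
\label{th-low}
Let $\rho<h$. There is a constant $C=C(p,\rho)$ such that, with either A- or I-perturbations,
$$
\E X\le Cn\epsilon=C\lambda
\qquad\text{and}\qquad
|\phi(\rho,n)-\rho|\le C\epsilon=C\lambda/n .
$$
In particular, the number of clusters is tight, $\E X/n\to 0$, and the typical flux is $\phi(\rho)=\rho$.
\end{theorem}

{\em Proof.} Write $\phi=\phi(\rho,n)$, and let $\bar\ell(t)$ be the average of the $N$ lags. By stationarity and the definition of the flux,
$$
\E\bar\ell(t)=\E\bar\ell(0)+(1-\phi/\rho)\,t.
$$
By Jensen's inequality, \eqref{eq-UV} and Lemma~\ref{lem-drift},
$$
e^{\theta\,\E\bar\ell(t)}\le\E U(t)\le\frac{\E V(0)}{1-e^{-\theta a}}\,e^{K\epsilon t}.
$$
Comparing the growth rates as $t\to\infty$, we get $1-\phi/\rho\le K\epsilon/\theta$. On the other hand, at least $X/2$ particles are blocked, and a perturbation adds less than $n$ to the total distance. Thus
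$$
\rho-\frac{K\epsilon}{\theta}\ \le\ \phi\ \le\ \rho-\frac{\E X}{2n}+\epsilon .
$$
Both bounds follow, with $C=2(1+K/\theta)$. $\Box$

\section{High density: A-perturbations}
\label{sec-high}

In this section we consider A-perturbations, $h<\rho<1$ (so that $\tau^*>0$), and sufficiently large $n$. The movement creates no new clusters, and a perturbation of an ideal state creates at most one. Following \cite{SS}, we therefore work on the set of states with at most one cluster. (For $p<1$ all other states are transient, since with positive probability one head stays until all particles have lined up behind it.)

\subsection{Dynamics of a single cluster}

Let $m=M-1$. In a state with one cluster, number the holes $1,\dots,M$, going right from the head. The {\em word} of the state is $b=(b_1,\dots,b_m)$, where $b_i\in\{0,1\}$ is the number of particles between holes $i$ and $i+1$. The cluster has size $X=N-(b_1+\dots+b_m)$, and the word determines the state up to a rotation.

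Let $\xi_t$ be a Bernoulli$(p)$ variable, independent of everything that happens before slot $t$. The head, if there is one, moves in slot $t$ exactly when $\xi_t=1$. Put $S_t=\xi_1+\dots+\xi_t$. Call a slot {\em clear} if its movement phase ends in an ideal state, and {\em jammed} otherwise. A jammed slot has no perturbation, and ends with exactly one cluster.

\begin{lemma}
\label{lem-shift}
Suppose that the state at time $0$ has one cluster and word $b$, and that slots $1,\dots,t-1$ are jammed, where $1\le t\le m$. Then slot $t$ is jammed if and only if
\begin{equation}\label{eq-alive}
S_t+b_1+\dots+b_{m-t}<N-1,
\end{equation}
and in this case the word at time $t$ is $(\xi_t,\dots,\xi_1,b_1,\dots,b_{m-t})$.
\end{lemma}

{\em Proof.} By induction, it suffices to consider $t=1$. A move exchanges a particle with the hole on its right. The free particle between holes $i$ and $i+1$, if any, passes hole $i+1$, and the head passes hole $1$ if $\xi_1=1$. So the particle counts between consecutive holes $1,\dots,M$ become $\xi_1,b_1,\dots,b_{m-1}$. All remaining particles lie between holes $M$ and $1$. They form a cluster if and only if there are at least two of them, which is \eqref{eq-alive}. $\Box$

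\medskip

For $t=m$ the initial word has been forgotten, and \eqref{eq-alive} becomes $S_m<N-1$. Since $N-pm=\tau^*n+p$, inequality \eqref{eq-hoef} gives
\begin{equation}\label{eq-beta}
\beta:=\P\{S_m\ge N-1\}\le e^{-(\tau^*)^2n}.
\end{equation}

\subsection{Creation of a long-lived cluster}

We need the following familiar observation, which is the easy existence part of the cycle lemma (cf.\ \cite{DM}).

\begin{itemize}
\item[(R)] Any finite sequence $c_1,\dots,c_k$ with average $\bar c$ has a cyclic shift whose $j$-th partial sum is at most $j\bar c$, for every $j\le k$.
\end{itemize}

\noindent To see this, start the sequence just after an index $j$ that maximizes $c_1+\dots+c_j-j\bar c$.

\begin{lemma}
\label{lem-create}
Suppose that the movement phase of slot $0$ ends in a given ideal state. Then slots $1,\dots,m$ are all jammed with probability at least $\epsilon/(2n^3)$.
\end{lemma}

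{\em Proof.} Let $q=N/M$. Since an ideal state exists, $q\le 1$, and so $N-1\le qm<N$.

Number the holes of the ideal state cyclically, and let $c_i\in\{0,1\}$, $1\le i\le M$, be the number of particles between hole $i$ and the next hole on its right. By (R), the numbering can be chosen so that $c_1+\dots+c_j\le qj$ for all $j\le M$. Since $qm<N$, this forces $c_M=1$; that is, hole $1$ has a particle as its left-neighbor. Consider the perturbation that takes the first particle to the right of hole $1$ and puts it into hole $1$. It occurs with probability $\epsilon/(N(M+1))\ge\epsilon/n^2$. It creates a cluster of two particles, and the resulting word $b$ is $(c_1,\dots,c_m)$ with its first $1$ replaced by $0$. Hence
\begin{equation}\label{eq-word}
b_1+\dots+b_j\le(qj-1)^+, \qquad 0\le j\le m.
\end{equation}

By \eqref{eq-beta}, with probability at least $1/2$ we have $S_m<N-1\le qm$. In this case, by (R), one of the $m$ cyclic shifts of $(\xi_1,\dots,\xi_m)$ has its $t$-th partial sum at most $qt$ for every $t\le m$. All shifts have the same law, so the event
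\begin{equation}\label{eq-coins}
S_m<N-1 \quad\text{and}\quad S_t\le qt \ \text{ for all } t\le m
\end{equation}
has probability at least $1/(2m)\ge 1/(2n)$. It is independent of the perturbation. When \eqref{eq-word} and \eqref{eq-coins} both hold, we have for every $1\le t\le m$
$$
S_t+b_1+\dots+b_{m-t}\le S_t+\big(q(m-t)-1\big)^+\le\max(S_m,\ qm-1)<N-1.
$$
By Lemma~\ref{lem-shift}, slots $1,\dots,m$ are then jammed. $\Box$

\subsection{High-density result}

We first identify the steady state, up to a rotation and an exponentially small error.

\begin{proposition}
\label{prop-iid}
Let $\delta=2n^4\beta/\epsilon$. In a stationary regime, with probability at least $1-\delta$, the state at time $m$ has one cluster and its word is $(\xi_m,\dots,\xi_1)$.
\end{proposition}

{\em Proof.} Let $J_k$ be the probability that $k$ given consecutive slots are jammed. By stationarity,
$$
\P\{0\text{ is clear};\ 1,\dots,m\text{ are jammed}\}
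=J_m-J_{m+1}
=\P\{0,\dots,m-1\text{ are jammed};\ m\text{ is clear}\}.
$$
By Lemma~\ref{lem-create}, the left-hand side is at least $\P\{0\text{ is clear}\}\,\epsilon/(2n^3)$. By Lemma~\ref{lem-shift} with $t=m$, the right-hand side is at most $\beta$. Hence
\begin{equation}\label{eq-clear}
\P\{0\text{ is clear}\}\le 2n^3\beta/\epsilon=\delta/n.
\end{equation}
By the union bound, slots $0,\dots,m$ are all jammed with probability at least $1-\delta$. On this event, Lemma~\ref{lem-shift} gives the word at time $m$. $\Box$

\medskip

For a state with one cluster, let $G(x)$ be the number of particles on the first $x$ sites to the right of the head.

\begin{theorem}
\label{th-high}
Let $h<\rho<1$, and let the perturbations be of type A. For all large $n$, with probability at least $1-3/n$, the stationary state has exactly one cluster and satisfies
\begin{equation}\label{eq-mes}
|X-\tau^*n|\le 1+\sqrt{n\log n},
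\qquad
\max_{1\le x\le n-X}|G(x)-hx|\le 1+\sqrt{n\log n}.
\end{equation}
Thus, when space and particle counts are scaled by $1/n$, every weak limit point of the stationary distributions is supported on the rotations of the MES. Moreover, $|\phi(\rho,n)-p(1-\rho)|$ is exponentially small in $n$, so the typical flux is $\phi(\rho)=p(1-\rho)$.
\end{theorem}

{\em Proof.} By \eqref{eq-beta}, $\delta$ is exponentially small in $n$. Let $B_j$ be the sum of the first $j$ entries of $(\xi_m,\dots,\xi_1)$. By \eqref{eq-hoef} and the union bound, with probability at least $1-2/n$,
$$
|B_j-pj|\le\sqrt{n\log n}, \qquad 0\le j\le m.
$$
Suppose that this event and the event of Proposition~\ref{prop-iid} both occur, and consider the state at time $m$. Then $X=N-B_m=\tau^*n+p-(B_m-pm)$, which gives the first bound in \eqref{eq-mes}. Hole $j+1$ is at distance $x=j+B_j+1$ from the head, and the particle between holes $j$ and $j+1$, if any, is at distance $x=j+B_j$. This accounts for all $1\le x\le n-X$, and in both cases $G(x)=B_j$. Since $h=(1-h)p$,
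$$
B_j-h(j+B_j)=(1-h)(B_j-pj),
$$
which gives the second bound in \eqref{eq-mes}.

Finally, consider the expected number of moves in the movement phase of slot $m+1$, given the past. On the event of Proposition~\ref{prop-iid} it equals $S_m+p$. Both quantities always lie in $[0,n]$, and $\E(S_m+p)=pM=p(1-\rho)n$. By \eqref{eq-clear}, perturbations add at most $\delta$ to the expected distance per slot. Hence $|\phi(\rho,n)-p(1-\rho)|\le 2\delta$. $\Box$

\section{Discussion}
\label{sec-disc}

The choice $\epsilon=\lambda/n$ played almost no role. The bounds $\E X\le Cn\epsilon$ and $|\phi(\rho,n)-\rho|\le C\epsilon$ of Theorem~\ref{th-low} hold for every $\epsilon\in(0,1]$, and their proof does not use the way in which the relocated particle and its target are chosen. The proof of Theorem~\ref{th-high} uses only that $\log(1/\epsilon)=o(n)$. This confirms part of Conjecture 21 of \cite{SS}, on sub-exponential perturbation rates: its low-density statement holds for both types of perturbations whenever $\epsilon\to 0$, and its high-density statement holds for A-perturbations.

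We have not treated I-perturbations at high density, for which \cite{SS} conjectures the same typical flux $p(1-\rho)$ and states a partial result without proof. Several clusters may coexist in that model, so Lemma~\ref{lem-shift} does not apply. The zero-range variant in Section 5 of \cite{SS} is a different model, and is not considered here either.

\end{document}
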